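\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{hyperref}

\def\C{{\mathbb C}}
\def\R{{\mathbb R}}
\def\B{{\mathbb B}}
\def\s{{\mathbb S}}
\def\D{{\mathbb D}}
\def\PP{{\mathbb P}}
\def\PD{\check{\mathbb P}}
\def\e{\varepsilon}
\def\a{\alpha}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\Pol}{Pol}
\DeclareMathOperator{\Prob}{Prob}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

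\title{L\^e's attaching theorem beyond the Milnor ball\\ and a L\^e--Greuel formula at every scale}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
L\^e, Nu\~no-Ballesteros and Seade recover the Milnor fiber of a function on a singular germ, up to homeomorphism, by attaching stratified Morse data to a thickened slice. We extend this description to every Whitney stratified analytic set in every ball whose boundary is transverse to the strata. Any holomorphic function can serve to cut the slice after a suitable homogeneous polynomial of large degree $m$ is added to it. A stratum of dimension $d$ then carries a number of Morse data asymptotic to $m^d$ times its normalized volume.

For linear slices the description holds outside a set of radii and hyperplanes whose measure is bounded linearly by a polar invariant, and this bound is optimal up to a dimensional constant. It is uniform over all fibers of any holomorphic map, with no Thom condition. For a function germ we locate the exceptional radii by means of polar quotients, and count the Morse data at all other radii.
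\end{abstract}

\section*{Introduction}

L\^e's attaching theorem \cite{Le} builds the Milnor fiber of a hypersurface from a hyperplane section, with one cell for each point where the fiber meets a polar curve. L\^e, Nu\~no-Ballesteros and Seade \cite[\S5]{LNS} recently proved a version for a function $f:(X,0)\to(\C,0)$ on an arbitrary analytic germ. If $g$ has an isolated critical point relative to $f$, then
\[
F_f=f^{-1}(t)\cap\B_\e,\qquad 0<|t|\ll\e\ll1,
\]
is homeomorphic to $F_{g,f}\times D^2$ with stratified Morse data attached, one for each critical point of a Morsification of $g$. Their paper ends by asking whether a more general theorem lies behind this one.

Their proof depends on the Thom condition and on the conic structure of $f^{-1}(0)$ in a Milnor ball. For a map to $\C^k$ with $k>1$ the Thom condition may fail, and there may be no ball that serves for all nearby fibers. Even for a function, the argument says nothing about $f^{-1}(t)\cap\B_r$ when $r$ shrinks with $t$. We show here that the conclusion holds without these restrictions.

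Let $Y$ be an analytic set with Whitney strata $S_\a$ of dimensions $d_\a$, defined near a closed ball $\B_r\subset\C^N$. We ask for functions $g$ such that $Y\cap\B_r$ is obtained from $F\times D^2$, where $F$ is a regular fiber of $g$, by attaching only the Morse data of the critical points of a Morsification of $g$. If $\delta_\a$ of these points lie on $S_\a$, and $\mathcal L_\a$ is the complex link of $S_\a$, this gives the L\^e--Greuel formula
\[
\chi(Y\cap\B_r)-\chi(F)=\sum_\a(-1)^{d_\a}\bigl(1-\chi(\mathcal L_\a)\bigr)\,\delta_\a .
\]

Our main result, Theorem \ref{thm:poly}, says that such functions exist whenever the sphere $\s_r$ is transverse to the strata. One can take $g=g_0+P$, where $g_0$ is any prescribed holomorphic function and $P$ is a suitable homogeneous polynomial of any sufficiently large degree $m$. The multiplicities are then governed by the volumes of the strata:
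\[
\delta_\a\sim \frac{d_\a!}{(\pi r^2)^{d_\a}}\,\vol(S_\a\cap\B_r)\;m^{d_\a}.
\]

Linear forms do not suffice for every radius, but they fail only rarely. Theorem \ref{thm:linear} states that
\[
\int_0^R\Prob\{\ell:\ \text{the description fails for $\ell$ in $\B_r$}\}\,\frac{dr}r\ \le\ C_N\Pol(Y,2R),
\]
where $\Pol$ is an average degree of the polar varieties of the strata. The interval $(0,R]$ itself has infinite measure for $dr/r$. The constant depends only on $N$, and the linear dependence on $\Pol$ cannot be improved. The right hand side is locally bounded over all fibers of an arbitrary holomorphic map and all centers of the ball (Corollary \ref{cor:maps}).

For a function germ and a general linear form, Theorem \ref{thm:scales} is more precise. The description holds for $f^{-1}(t)\cap\B_r$ unless $r$ is comparable to $|t|^q$, where $1/q$ is a polar quotient of $f$ or of one of its general linear sections. Each polar branch contributes its Morse data exactly when $r$ is above the scale of that branch.

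Among the earlier extensions of L\^e's theorem, Massey \cite{Massey} gives a cohomological version for pairs of functions, Tib\u ar \cite{Tibar} and Zach \cite{Zach} give homotopy decompositions for isolated stratified singularities, and \cite{CMSS} gives the numerical formula for Thom maps. All of these work in a Milnor ball. The boundary condition on which our argument rests is implicit in L\^e's method, and Hamm \cite{Hamm} uses one of the same kind for semi-local Zariski--van Kampen theorems. Our contribution is to show how widely it can be achieved.

For smooth $Y$, the existence of a suitable $g$ is the theorem of Giroux and Pardon \cite{GP} on Lefschetz fibrations of Stein domains. We take from them the reduction to a transversality estimate on the boundary, and from Donaldson \cite{Don} the use of peak sections; see also Mohsen \cite{Moh}. To treat singular spaces we work on the Nash modifications of the strata, and we use the Lov\'asz local lemma in place of Donaldson's iteration. The integrals defining $\Pol$ are of the type studied by Griffiths \cite{Gr}. Polar quotients are due to Teissier \cite{T1}, and L\^e \cite{Le2} used them to filter the Milnor fiber. For isolated hypersurface singularities, Sigur\dh sson \cite{Sig} studies the polar curves of all the linear sections together, through a Morse function on the Milnor fiber.

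Section 1 fixes notation and states the results we quote. Section 2 introduces the boundary condition and derives the theorem of \cite{LNS} from it. Sections 3 and 4 deal with polynomial and linear slices, and Section 5 with function germs. Section 6 contains the applications to arbitrary maps and to strictly pseudoconvex domains.

\section{Preliminaries on conormal spaces and Morse data}

We assume $N\ge2$. The Hermitian product on $\C^N$ is linear in the first variable, and $z^*$ is the covector $\langle\,\cdot\,,z\rangle$, so that $\partial|z|^2=z^*$. We write $\B_r$ for the closed ball of radius $r$ about $0$ and $\s_r$ for its boundary. The projective spaces of vectors and of covectors are $\PP$ and $\PD$.

Let $Y$ be a closed analytic subset of a neighborhood of $\B_r$, with a complex analytic Whitney stratification by connected strata $S_\a$ of dimension $d_\a$. We put $Y(r)=Y\cap\B_r$. Only finitely many strata meet $Y(r)$. All homeomorphisms below preserve the decomposition by the $S_\a$.

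\subsection{Critical points}

For $z\in S_\a$, let $\Lambda_z$ be the space of covectors that vanish on $T_zS_\a$, and let $\Lambda_\a=\{(z,\xi):z\in S_\a,\ \xi\in\Lambda_z\}$. The closure $\overline{\Lambda}_\a$ is analytic of pure dimension $N$, and $\bigcup\Lambda_\a$ is closed by Whitney's condition (a).

A point $z$ is critical for a holomorphic function $g$ if $dg_z\in\Lambda_z$. It is critical for a real function $\psi$ if $\partial\psi_z\in\Lambda_z$. We call $g$ \emph{Morse} if the graph of $dg$ meets each $\overline\Lambda_\a$ only at points of $\Lambda_\a$, and transversally.

\begin{lemma}\label{lem:delta}
Let $g$ be holomorphic near $\B_r$, with no critical point on $Y\cap\s_r$. Then $g$ has finitely many critical points on $Y(r)$. For a general small linear form $a$, the function $g+a$ is Morse on $Y(r)$. The number of its critical points on $S_\a\cap\B_r$ is the total intersection number $\delta_\a(g,r)$ of $\overline\Lambda_\a$ with the graph of $dg$ over $\B_r$.
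\end{lemma}

\begin{proof}
The map $(z,\xi)\mapsto\xi-dg_z$ on $\overline\Lambda_\a\cap\{|z|<r\}$ is proper over a small ball about $0$. Its fibers there are compact analytic subsets of $\C^{2N}$, hence finite. It is thus a branched covering, possibly empty, of degree $\delta_\a(g,r)$. Choose $a$, for all $\a$ at once, outside the branch locus and outside the image of $\overline\Lambda_\a\setminus\Lambda_\a$.
\end{proof}

The numbers $\delta_\a(g,r)$ are constant in a continuous family of functions with no critical point on $Y\cap\s_r$.

\subsection{Morse data}\label{ss:morse}

Let $L_\a$, $L_\a^-$ and $\mathcal L_\a$ be the link, the lower half link and the complex link of $S_\a$. Set
\[
\mathcal M_\a=(D^{d_\a},\partial D^{d_\a})\times D^{d_\a}\times(\Cone(L_\a),L_\a^-).
\]
Suppose that $g$ is Morse and that $z\in S_\a$ is a critical point with $g(z)\neq0$. Then $z$ is a stratified Morse point of $|g|^2$. The Hessian on $S_\a$ is the real part of a nondegenerate complex quadratic form, so its index is $d_\a$.

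By the main theorem of \cite{GM}, when a proper function passes such a point, its sublevel set changes, up to homeomorphism, by the attachment of $\mathcal M_\a$. The last factor of $\mathcal M_\a$ is homotopy equivalent to $(\Cone(\mathcal L_\a),\mathcal L_\a)$. See \cite[I.3 and II.2]{GM}.

\subsection{Two further tools}

A \emph{definable family} is the family of fibers of a projection of a globally subanalytic set. Definability is preserved by first order constructions \cite{DM}.

\begin{itemize}
\item[(F)] The members of a definable family have a bounded number of connected components \cite{DM}. If they lie in a fixed bounded set and have dimension at most $k$, then for $0<\eta\le1$ each is covered by at most $C\eta^{-k}$ balls of radius $\eta$ centered on it. Here $C$ depends only on the family \cite[Chapters 3--5]{YC}.
\item[(L)] (Lov\'asz local lemma \cite[Chapter 5]{AS}.) Consider finitely many events, each of probability at most $p$, and each independent of a family consisting of all but at most $n$ of the others. If $ep(n+1)\le1$, then with positive probability none of them occurs.
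\end{itemize}

\section{Admissible functions}

\begin{definition}\label{def:adm}
A function $g$, holomorphic near $\B_r$, is \emph{admissible} for $Y$ at radius $r$ if, for all $z\in Y\cap\s_r$:
\begin{enumerate}
\item[(i)] $z^*\notin\Lambda_z$, that is, $\s_r$ is transverse to the stratum of $z$;
\item[(ii)] if $\mu\in\C$ and $dg_z-\mu z^*\in\Lambda_z$, then $\mu\,\overline{g(z)}\notin(-\infty,0]$.
\end{enumerate}
\end{definition}

Admissibility is unchanged when $g$ is multiplied by a nonzero constant. Taking $\mu=0$ shows that $g$ has no critical point on $Y\cap\s_r$. At the zeros of $g$ on $Y\cap\s_r$, the two conditions show that $(g,|z|^2)$ is a submersion on the stratum.

\begin{lemma}\label{lem:open}
Let $g$ be admissible for $Y$ at radius $r$. Let $r_n\to r$, and let $g_n\to g$ uniformly near $\B_r$. Let $Y_n$ be stratified analytic sets such that every limit of conormal covectors of the $Y_n$, at points tending to $\s_r$, is conormal to $Y$. Then $g_n$ is admissible for $Y_n$ at radius $r_n$ when $n$ is large. This applies in particular to $Y_n=Y$.
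\end{lemma}

\begin{proof}
A sequence of failures of (i) gives a failure of (i) in the limit. Let $(z_n,\mu_n)$ be failures of (ii). If a subsequence of $(\mu_n)$ is bounded, we get a failure of (ii) in the limit. Otherwise we divide by $\mu_n$ and get a failure of (i).
\end{proof}

Thus $g-u$ is admissible for small $u\in\C$, and $g$ is a submersion on the strata of $Y\cap\s_r$ over a small disc. By Thom's first isotopy lemma, the spaces
\[
F=Y(r)\cap g^{-1}(u),\qquad u\text{ small and not a critical value},
\]
are all homeomorphic. We call $F$ the \emph{slice}.

\begin{proposition}\label{prop:attach}
Let $g$ be admissible for $Y$ at radius $r$. Then $Y(r)$ is homeomorphic to a space obtained from $F\times D^2$ by attaching $\delta_\a(g,r)$ copies of $\mathcal M_\a$ for each $\a$. In particular,
\begin{equation}\label{eq:LG}
\chi(Y(r))-\chi(F)=\sum_\a(-1)^{d_\a}\bigl(1-\chi(\mathcal L_\a)\bigr)\,\delta_\a(g,r).
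\end{equation}
\end{proposition}

\begin{proof}
Fix a small regular value $u$, and replace $g$ by $g-u+a$, where $a$ is a general linear form, small compared with $u$ and with its distance to the critical values. This preserves admissibility and the $\delta_\a$. By the isotopy lemma it also preserves the slice. So we may assume that $g$ is Morse, that $0$ is a regular value, and that $F=Y(r)\cap g^{-1}(0)$.

By Lemma \ref{lem:open}, there is $r_1<r$ such that $g$ is admissible at all radii in $[r_1,r]$. Fix $b>\max_{\B_r}|g|^2$. Choose a smooth function $\beta$ with $\beta=0$ on $[0,r_1^2]$, $\beta'>0$ on $(r_1^2,r^2]$ and $\beta(r^2)>b$. Put
\[
\psi_s=s|g|^2+\beta(|z|^2)\quad(0\le s\le1),\qquad M_c=Y(r)\cap\{\psi_1\le c\}.
\]
We have $\partial\psi_s=s\bar g\,dg+\beta'z^*$. If $r_1<|z|\le r$, this covector is not in $\Lambda_z$. When $sg(z)=0$ this follows from (i), and otherwise from (ii) with $\mu=-\beta'/(s\bar g)$.

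The level $\{\psi_s=b\}$ lies in $\{r_1<|z|<r\}$, so it is regular for every $s$. The isotopy lemma, with parameter $s$, gives $M_b\cong Y(r_2)$, where $\beta(r_2^2)=b$. By (i), $Y(r_2)\cong Y(r)$.

Next take $c>0$ small, and let $\D=\{w\in\C:|w|^2\le c\}$. The isotopy lemma gives $Y(r)\cap g^{-1}(\D)\cong F\times\D$. It also shows that $(g,|z|^2)$ is a trivial stratified fibration over the cylinder $Z=\D\times[r_1^2,r^2]$. One passes from $Y(r)\cap g^{-1}(\D)$ to $M_c$ by replacing the part over $Z$ with the part over
\[
Z'=\{(w,x)\in Z:\ |w|^2+\beta(x)\le c\}.
\]
This set is a topological cone over the bottom disc $\D\times\{r_1^2\}$, so there is a homeomorphism $Z'\to Z$ fixing that disc. Lift it by the trivialization and extend it by the identity on $\B_{r_1}$. We obtain $M_c\cong F\times D^2$.

The critical points of $\psi_1$ with values in $[c,b]$ are exactly those of $g$, and $\psi_1=|g|^2$ near them. A small perturbation, locally constant near these points, separates their values. By \S\ref{ss:morse}, $M_b$ is obtained from $M_c$ by the stated attachments. Formula \eqref{eq:LG} follows by additivity.
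\end{proof}

The local situation of \cite{LNS} is one source of admissible functions.

\begin{proposition}\label{prop:local}
Let $f:(X,0)\to(\C^k,0)$ be holomorphic. Suppose that $X$ has a Whitney stratification in which $V=f^{-1}(0)$ is a union of strata, and that Thom's condition $a_f$ holds along $V$. Suppose that $g(0)=0$ and that $g$ has no critical point on $V\setminus\{0\}$. Then $g$ is admissible for $f^{-1}(t)$ at radius $\e$, for every stratified regular value $t$ with $|t|\ll\e\ll1$.
\end{proposition}

\begin{proof}
By $a_f$ and Lemma \ref{lem:open}, it suffices to prove admissibility for $V$ at all small radii. Condition (i) holds for small spheres. If (ii) fails arbitrarily near $0$, the curve selection lemma gives an arc $z(\tau)=v\tau^a+\cdots$, with $v\ne0$, which lies in one stratum and along which it fails. Then $\frac d{d\tau}g(z(\tau))=\mu\langle\dot z,z\rangle$.

If $g$ vanishes on the arc, then $\mu=0$ and the arc consists of critical points, which is excluded. Otherwise $g(z(\tau))=c\tau^b+\cdots$ with $c\neq0$ and $b\ge1$. Then
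\[
\mu\bar g=\frac{b|c|^2}{a|v|^2}\,\tau^{2b-2a}(1+o(1))
\]
has positive real part, a contradiction.
\end{proof}

For $k=1$ the condition $a_f$ is automatic \cite{BMM}. Propositions \ref{prop:attach} and \ref{prop:local} then give the main topological theorem of \cite{LNS}.

\section{Polynomial slices in an arbitrary ball}

In this section we assume only that $\s_r$ is transverse to the strata. This excludes finitely many radii in any compact range. After a dilation, $r=1$.

\subsection{Peak polynomials}

For a homogeneous polynomial $P$ of degree $m\ge6$ and for $z\in\s_1$, define the covector
\[
JP(z)=P(z)\,z^*+m^{-1/2}\bigl(dP_z-mP(z)\,z^*\bigr).
\]
By Euler's identity, its value on $z$ is $P(z)$. On $z^\perp$ it equals $m^{-1/2}dP_z$. Moreover,
\begin{equation}\label{eq:equiv}
JP(e^{i\phi}z)=e^{i(m-1)\phi}JP(z).
\end{equation}
For $z,p\in\s_1$, let $\rho(z,p)=\sqrt m\,\arccos|\langle z,p\rangle|$ be the Fubini--Study distance multiplied by $\sqrt m$. A tangent vector to $\s_1$ at $z$ is \emph{horizontal} if it lies in $z^\perp$. Geodesics of $\PP$ lift to horizontal curves of the same length.

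Given $p\in\s_1$, write a covector $c$ as $ap^*+b$ with $b(p)=0$, and set
\[
\sigma_{p,c}(z)=a\,x^m+\sqrt m\,x^{m-1}b(z),\qquad x=\langle z,p\rangle .
\]

\begin{lemma}\label{lem:peak}
We have $J\sigma_{p,c}(p)=c$. There is an absolute constant $C$ such that, for every horizontal unit vector $v$ at $z$, and with $\rho=\rho(z,p)$,
\[
|J\sigma_{p,c}(z)|+m^{-1/2}|\partial_vJ\sigma_{p,c}(z)|\le C|c|(1+\rho)^3e^{-\rho^2/4}.
\]
\end{lemma}

\begin{proof}
A direct computation gives
\[
J\sigma_{p,c}=\sigma_{p,c}\,z^*+\bigl(a\sqrt m\,x^{m-1}+(m-1)x^{m-2}b(z)\bigr)(p^*-xz^*)+x^{m-1}\bigl(b-b(z)z^*\bigr).
\]
At $z=p$ this is $c$. Assume $|c|\le1$. The quantities $|b(z)|$, $|p^*-xz^*|$ and $|\partial_vx|$ are at most $\rho/\sqrt m$. The derivatives along $v$ of $z^*$, $b(z)$, $p^*-xz^*$ and $b-b(z)z^*$ have norm at most $2$. Finally $|x|^{m-3}\le e^{-\rho^2/4}$, because $\cos\phi\le e^{-\phi^2/2}$ on $[0,\pi/2]$. The estimate follows term by term.
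\end{proof}

Hence there is an absolute constant $\kappa\in(0,1)$ with the following property. If $\rho(z,p)\le\kappa$, the linear map $c\mapsto J\sigma_{p,c}(z)$ is within $1/2$, in operator norm, of a scalar of modulus one.

\subsection{Transversality along all the strata}

For $d_\a\ge1$, the Nash modification of $\overline S_\a$ is the closure of $\{(z,T_zS_\a)\}$ in the product of $Y$ with a Grassmannian. Let $\Sigma_\a$ be its part over $\s_1$. This is a compact real analytic set. Its real dimension is at most $2d_\a-1$, since $|z|$ is not constant on any open subset of $S_\a$.

If $(z,T)\in\Sigma_\a$, then $T$ contains the tangent space of the stratum of $z$. By transversality $T\not\subset z^\perp$. So
\[
T^\sharp=\C z\oplus(T\cap z^\perp)
\]
has dimension $d_\a$. Let $n=n(z,T)$ be the vector of $T$ orthogonal to $T\cap z^\perp$ with $\langle n,z\rangle=1$. It is bounded on $\Sigma_\a$, by compactness.

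\begin{lemma}\label{lem:trans}
Let $\eta=(\log m)^{-2N}$. For every large $m$ there is a homogeneous polynomial $P$ of degree $m$ such that
\begin{equation}\label{eq:upper}
|JP|\le C_N,\qquad|\partial_vJP|\le C_N\sqrt m
\end{equation}
on $\s_1$, for all horizontal unit vectors $v$, and such that
\begin{equation}\label{eq:lower}
\bigl|JP(z)|_{T^\sharp}\bigr|^2=|P(z)|^2+m^{-1}\bigl|dP_z|_{T\cap z^\perp}\bigr|^2\ge\eta^2
\end{equation}
for all $\a$ and all $(z,T)\in\Sigma_\a$.
\end{lemma}

\begin{proof}
Constants $C$ may depend on the stratified set $Y$, but not on $m$. Let $\mathcal A\subset\s_1$ be a maximal set whose points are at mutual $\rho$-distance at least $\kappa$. The cells $U_p=\{z:\rho(z,p)\le\kappa\}$, $p\in\mathcal A$, cover $\s_1$. By comparison of volumes in $\PP$, at most $C_N(1+\rho)^{2N-2}$ points of $\mathcal A$ lie within distance $\rho$ of a given point.

Choose covectors $c_p$, $p\in\mathcal A$, independently and uniformly in the unit ball. Put
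\[
P=\sum_{p'\in\mathcal A}\sigma_{p',c_{p'}},\qquad
P_p=\sum_{\rho(p',p)\le\log m}\sigma_{p',c_{p'}} .
\]
By Lemma \ref{lem:peak}, $P$ and all the $P_p$ satisfy \eqref{eq:upper}. By the same lemma, $|JP-JP_p|\le1/m$ on $U_p$ for large $m$. Let $\mathcal E_p$ be the event that
\[
\bigl|JP_p(z)|_{T^\sharp}\bigr|\le2\eta\quad\text{for some $\a$ and some $(z,T)\in\Sigma_\a$ with $z\in U_p$}.
\]
If no $\mathcal E_p$ occurs, then \eqref{eq:lower} holds.

We claim that $\Prob(\mathcal E_p)\le C\eta$. Fix $\a$ and write $d=d_\a$. As $p$ and $m$ vary, the sets
\[
\Bigl\{\Bigl(\sqrt m\,\Bigl(\frac z{\langle z,p\rangle}-p\Bigr),\ T^\sharp\Bigr):\ (z,T)\in\Sigma_\a,\ z\in U_p\Bigr\}
\]
are uniformly bounded, have dimension at most $2d-1$, and belong to one definable family. By (F), each is covered by at most $C\eta^{1-2d}$ balls of radius $\eta$, centered at the images of points $(z_i,T_i)\in\Sigma_\a$ with $z_i\in U_p$. These points do not depend on the random coefficients.

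Suppose that $(z,T)\in\Sigma_\a$ witnesses $\mathcal E_p$ and that its image lies in the $i$th ball. Then $\rho(z,z_i)\le C\eta$. By \eqref{eq:equiv} and \eqref{eq:upper}, $JP_p(z_i)$ is within $C\eta$ of a unit scalar multiple of $JP_p(z)$. The planes $T^\sharp$ and $T_i^\sharp$ are within $\eta$ of each other. Therefore
\begin{equation}\label{eq:net}
\bigl|JP_p(z_i)|_{T_i^\sharp}\bigr|\le C\eta .
\end{equation}
Now fix all coefficients except $c_p$. The map $c_p\mapsto JP_p(z_i)|_{T_i^\sharp}$ is affine, with values in a complex space of dimension $d$. By the choice of $\kappa$, the $d$ singular values of its linear part are at least $1/2$. So \eqref{eq:net} has probability at most $C\eta^{2d}$. Summing over $i$ and $\a$ proves the claim.

The event $\mathcal E_p$ is independent of the family of all $\mathcal E_{p'}$ with $\rho(p,p')>2\log m$, since they involve disjoint sets of coefficients. This family omits at most $C(\log m)^{2N-2}$ events. As $\eta(\log m)^{2N-2}\to0$, the local lemma (L) applies for large $m$.
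\end{proof}

\subsection{The attaching theorem and its multiplicities}

\begin{theorem}\label{thm:poly}
Let $Y$ be a Whitney stratified analytic set near $\B_r$, with strata transverse to $\s_r$. Let $g_0$ be any function holomorphic near $\B_r$. For every large $m$ there is a homogeneous polynomial $Q_m$ of degree $m$, with $|Q_m(z)|\le C_N\sqrt m\,(|z|/r)^m$, such that $g=g_0+Q_m$ is admissible for $Y$ at radius $r$.

Consequently $Y(r)$ is homeomorphic to $F\times D^2$ with $\delta_\a$ copies of $\mathcal M_\a$ attached for each $\a$, where $F$ is the slice of $g$, and \eqref{eq:LG} holds. Moreover,
\begin{equation}\label{eq:count}
\delta_\a=\frac{d_\a!}{(\pi r^2)^{d_\a}}\,\vol_{2d_\a}(S_\a\cap\B_r)\,m^{d_\a}+O\bigl(m^{d_\a-1/2}(\log m)^{4N^2}\bigr).
\end{equation}
\end{theorem}

In particular, $g$ has the same $(m-1)$-jet at $0$ as $g_0$, and tends to $g_0$ uniformly on compact subsets of the open ball.

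\begin{proof}
Let $r=1$, take $P$ from Lemma \ref{lem:trans}, and set $Q_m=\sqrt m\,P$. The bound on $Q_m$ follows from \eqref{eq:upper}. By the definition of $JP$ we also have, on each $\Sigma_\a$,
\begin{equation}\label{eq:normal}
dP_z(n)=mP(z)+O(\sqrt m).
\end{equation}

\emph{Admissibility.} We show that $h=P+\tau g_0$ is admissible for all $\tau\in[0,m^{-1/2}]$. The last value of $\tau$ gives $g/\sqrt m$. Let $z\in S_\a\cap\s_1$. Transversality forces $d_\a\ge1$. Put $T=T_zS_\a$, and suppose that $dh_z-\mu z^*$ vanishes on $T$.

Then $dh_z$ vanishes on $T\cap z^\perp$, so the restriction of $dP_z$ to this space is $O(m^{-1/2})$. By \eqref{eq:lower}, $|P(z)|\ge\eta/2$. Also $\mu=dh_z(n)$. By \eqref{eq:normal}, both $\mu/m$ and $h(z)$ equal $P(z)+O(m^{-1/2})$. Since $\eta\sqrt m\to\infty$, we get $\re(\mu\,\overline{h(z)})>0$ for large $m$. This proves admissibility, and Proposition \ref{prop:attach} applies. The family $h$ also shows that $\delta_\a(g,1)=\delta_\a(P,1)$.

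\emph{The multiplicities as indices.} If $d_\a=0$, then $\delta_\a$ is the number of points of $S_\a\cap\B_1$, as claimed. Let $d=d_\a\ge1$. Take a resolution of the Nash modification of $\overline S_\a$ which is an isomorphism over $S_\a$. Let $M$ be its part over $\B_1$. It is compact and semianalytic, so Stokes' theorem applies to it. Let $E$ be the Hermitian bundle of rank $d$ with fibers $T^*$.

The form $dP$ defines a section of $E$ with no zero over $\s_1$. Perturb $P$ as in Lemma \ref{lem:delta}. A zero of the perturbed section gives a point of $\overline\Lambda_\a$ on the graph of the differential. So these zeros are exactly the Morse points on $S_\a$, and each has index $1$. Hence $\delta_\a$ is the Euler number of $E$ on $M$ relative to the boundary section $dP|_T$.

Near the boundary, let $\iota:T\to T^\sharp$ be the identity on $T\cap z^\perp$ and send $n$ to $z$. This smooth bundle map does not depend on $m$. Put $s=JP\circ\iota$. By \eqref{eq:lower}, $|s|\ge\eta/C$ over $\s_1$.

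The linear homotopy from $dP|_T$ to $s$ has no zero over $\s_1$. Indeed, on $T\cap z^\perp$ the two sections are positive multiples of each other. If they vanish on this space, then $|P|\ge\eta$, and by \eqref{eq:normal} both $dP(n)\overline P$ and $s(n)\overline P=|P|^2$ have positive real part. So we may compute $\delta_\a$ with $s$.

\emph{The estimate.} Let $\theta=\im\sum\bar z_j\,dz_j$. Fix a unitary connection $\nabla^0$ on $E$, and put $\nabla=\nabla^0-im\theta$. Its curvature is $-im\,d\theta+O(1)$. On $\s_1$, the form $\theta$ vanishes on horizontal vectors and $\theta(iz)=1$. So \eqref{eq:equiv} and \eqref{eq:upper} give $(d-im\theta)JP=O(\sqrt m)$ on $\s_1$. It follows that $\nabla(s/|s|)=O(\sqrt m/\eta)$ along $\partial M$.

Chern's transgression formula \cite{Chern} reads
\[
\delta_\a=\int_Mc_d(E,\nabla)+\int_{\partial M}\Pi .
\]
Here $\Pi$ is a universal polynomial in $s/|s|$, $\nabla(s/|s|)$ and the curvature. Each of its monomials has $j$ curvature factors and $2d-1-2j$ factors $\nabla(s/|s|)$, for some $j\ge0$. The boundary integral is therefore $O(m^{d-1/2}\eta^{1-2d})$. Since $d\theta$ is twice the Euclidean K\"ahler form, Wirtinger's formula gives
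\[
\int_Mc_d(E,\nabla)=m^d\int_M\Bigl(\frac{d\theta}{2\pi}\Bigr)^d+O(m^{d-1})=\frac{d!}{\pi^d}\vol_{2d}(S_\a\cap\B_1)\,m^d+O(m^{d-1}).
\]
This proves \eqref{eq:count}.
\end{proof}

\begin{example}
Linear forms are not enough in Theorem \ref{thm:poly}. Let $Y\subset\C^2$ be the union of the lines $z_1=1$ and $z_2=1$, and let $1<r<\sqrt2$. Then $Y(r)$ consists of two disjoint discs, and no complex line through $0$ meets both. An admissible linear form would have no critical point. By Proposition \ref{prop:attach} its kernel would then meet both discs. So no linear form is admissible.
\end{example}

\section{Linear slices and the polar mass}

Let $\mathcal N_\a=\{(z,[\xi]):z\in S_\a\setminus\{0\},\ 0\ne\xi\in\Lambda_z\}$. It is empty or a complex manifold of dimension $N-1$. Consider the map
\[
\gamma:\mathcal N_\a\to\PP\times\PD,\qquad\gamma(z,[\xi])=([z],[\xi]).
\]
Let $\omega$ and $\check\omega$ be the Fubini--Study forms, normalized to have integral $1$ on a line.

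\begin{definition}
The \emph{polar mass} of $Y$ in the ball of radius $R$ is
\[
\Pol(Y,R)=\sum_\a\int_{\mathcal N_\a\cap\{|z|<R\}}\gamma^*(\omega+\check\omega)^{N-1}.
\]
\end{definition}

By Crofton's formula,
\begin{equation}\label{eq:crofton}
\Pol(Y,R)=\sum_{j=0}^{N-1}\binom{N-1}j\,\pi_j .
\end{equation}
Here $\pi_j$ is the mean number of points $(z,[\xi])\in\bigcup\mathcal N_\a$ with $|z|<R$, such that $z$ lies in a random linear subspace of codimension $j$ and $\xi$ lies in an independent random subspace of dimension $j+1$. Thus $\pi_j$ is a mean degree of the $j$-dimensional polar varieties of the strata in the ball.

The following function measures how far a stratum is from being a cone:
\[
\vartheta(z,[\xi])=\frac{|\xi(z)|}{|\xi|\,|z|}\in[0,1].
\]

\begin{lemma}\label{lem:segment}
Suppose that condition (ii) of Definition \ref{def:adm} fails for a nonzero linear form $\ell$ at a point $z\ne0$. Then there are $0\neq\xi\in\Lambda_z$ and $s\in[0,1]$ with
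\[
\ell=\xi-s\,\xi(z)\,z^*/|z|^2 .
\]
In particular, $|\ell-\xi|\le\vartheta\,|\xi|$.
\end{lemma}

\begin{proof}
Let $\xi=\ell-\mu z^*\in\Lambda_z$, with $\mu\overline{\ell(z)}\le0$. If $\xi=0$, then $\mu\overline{\ell(z)}=|\mu|^2|z|^2>0$. So $\xi\ne0$. The numbers $\ell(z)$ and $-\mu|z|^2$ lie on a common closed ray from $0$, and their sum is $\xi(z)$. Hence $-\mu|z|^2=s\,\xi(z)$ with $s\in[0,1]$.
\end{proof}

We give $\PP\times\PD$ the product Fubini--Study metric, and $(\C^N\setminus\{0\})\times\PD$ the product of $|dz|^2/|z|^2$ with the Fubini--Study metric. For a tangent vector $v$ to the latter space, write $dz(v)=az+w$ with $w\perp z$. Then $|v|^2=|a|^2+|d\gamma(v)|^2$ and $d\log|z|(v)=\re a$.

If $v$ is tangent to $\mathcal N_\a$, then $dz(v)$ is tangent to $S_\a$, so $a\,\xi(z)=-\xi(w)$. Therefore
\begin{equation}\label{eq:legendre}
\vartheta\,|a|\le|w|/|z|\le|d\gamma(v)| .
\end{equation}

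\begin{theorem}\label{thm:linear}
Let $Y$ be a Whitney stratified analytic set near $\B_{2R}$, and give $\PD$ its unitarily invariant probability measure. Then
\[
\int_0^R\Prob\bigl\{[\ell]:\ \ell\text{ is not admissible for $Y$ at radius }r\bigr\}\,\frac{dr}r\ \le\ C_N\Pol(Y,2R),
\]
where $C_N$ depends only on $N$. For every other pair $(r,[\ell])$, the space $Y(r)$ is obtained from the thickened slice of $\ell$ by attaching $\delta_\a(\ell,r)$ copies of $\mathcal M_\a$ for each $\a$.
\end{theorem}

\begin{proof}
All constants depend only on $N$. Let $\nu$ be the measure $\gamma^*(\omega+\check\omega)^{N-1}$ on $\bigcup\mathcal N_\a$. It is a constant multiple of the volume for the pulled back metric $|d\gamma|^2$. Let $G$ be the set of $r\le R$ such that $\vartheta\ge1/2$ at some point of some $\mathcal N_\a$ over $\s_r$. It contains the radii at which (i) fails, since $\vartheta(z,[z^*])=1$.

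\emph{Radii in $G$.} Let $r\in G$, and take such a point. On a ball of fixed small radius about it we have $\vartheta\ge1/4$ and $r/2<|z|<2r$. There \eqref{eq:legendre} gives $|v|^2\le17\,|d\gamma(v)|^2$ for vectors tangent to $\mathcal N_\a$.

The ambient metric is invariant under dilations, with compact quotient. So it is uniformly comparable to the Euclidean metric in holomorphic charts of a fixed size. Lelong's lower bound for the volume of an analytic set through the center of a ball \cite[\S15]{Chirka} applies to $\overline{\mathcal N}_\a$, in which $\mathcal N_\a$ has full measure. We get
\[
\nu\{r/2<|z|<2r\}\ge c>0\qquad(r\in G).
\]
Integrating and using Fubini's theorem, we find $c\int_Gdr/r\le(\log4)\Pol(Y,2R)$.

\emph{Radii outside $G$.} By Lemma \ref{lem:segment}, each remaining inadmissible pair $(\log r,[\ell])$ lies in the image of one of the maps
\[
\Psi:\bigl(\mathcal N_\a\cap\{\vartheta<1/2,\ |z|\le R\}\bigr)\times[0,1]\longrightarrow\R\times\PD,
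\]
\[
\Psi(z,[\xi],s)=\Bigl(\log|z|,\ \bigl[\xi-s\,\xi(z)z^*/|z|^2\bigr]\Bigr).
\]
Source and target both have real dimension $2N-1$. The second component of $\Psi$ is a fixed smooth function of $([z],[\xi],s)$ on the compact set $\{\vartheta\le1/2\}\times[0,1]$. Its derivative in $s$ is $O(\vartheta)$.

Where $\vartheta=0$, the Jacobian of $\Psi$ thus vanishes. Where $\vartheta>0$, the map $\gamma$ is an immersion by \eqref{eq:legendre}. At such a point choose a real basis of $T\mathcal N_\a$ orthonormal for $|d\gamma|^2$, and complete it with $\partial_s$. In the matrix of $d\Psi$, the row of $\log|z|$ has entries at most $1/\vartheta$ in absolute value, by \eqref{eq:legendre}. The column of $\partial_s$ has entries $O(\vartheta)$. The entry common to this row and this column is $0$, and all remaining entries are $O(1)$. Every term of the determinant is therefore $O(1)$.

By the area formula, the images of the maps $\Psi$ have total measure at most $C\Pol(Y,R)$. This proves the inequality. The last assertion is Proposition \ref{prop:attach}.
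\end{proof}

\begin{example}\label{ex:sharp}
The bound is optimal up to the value of $C_N$, even if one asks only for formula \eqref{eq:LG}. Let $Y$ be the union of the hyperplanes $z_1=4^i$, $1\le i\le k$, and let $R=4^{k+1}$. Then $\Pol(Y,2R)\le k$.

The forms $\ell$ not proportional to $z_1$ whose kernel misses $\{z_1=1\}\cap\B_2$ make up a set of probability $p_N>0$. Take such an $\ell$ and $4^i<r<2\cdot4^i$. There are no critical points, and $\chi(Y(r))=i$, while the slice has fewer than $i$ components, all contractible. So \eqref{eq:LG} fails on a set of measure at least $(p_N\log2)\,k$.
\end{example}

\section{Milnor fibers at every scale}

Let $f:(X,0)\to(\C,0)$ be holomorphic on a reduced germ $(X,0)\subset(\C^N,0)$. Choose a Whitney stratification in which $V(f)=f^{-1}(0)$ is a union of strata. In this section $S_\a$ runs over the strata outside $V(f)$. Near $0$ the function $f$ is a submersion on each of them. The fibers $X_t=f^{-1}(t)$, $t\ne0$, carry the induced stratification, and $\mathcal M_\a$ denotes the Morse datum of the components of $S_\a\cap X_t$.

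\subsection{Polar exponents}

Let $\mathcal R_\a\subset X\times\PP\times\PD$ be the closure of
\[
\bigl\{(z,[z],[\xi]):\ z\in S_\a,\ \xi=0\text{ on }\ker d_z(f|_{S_\a})\bigr\}.
\]
It is analytic of pure dimension $N$. Locally on it we can write $z=\zeta w$, where $w$ is a nonvanishing holomorphic representative of the point of $\PP$. Similarly we represent the point of $\PD$ by a nonvanishing holomorphic covector $\xi$.

The fiber $E_\a\subset\PP\times\PD$ of $\mathcal R_\a$ over $0$ is defined by $\zeta=0$, so it has pure dimension $N-1$. Put $E=\bigcup E_\a$. Let $I\subset\PP\times\PD$ be the incidence hypersurface $\xi(w)=0$.

For each irreducible component $Z$ of the preimage of $E_\a$ in the normalization of $\mathcal R_\a$, set
\[
q(Z)=\ord_Z\zeta\,/\ord_Zf .
\]
These positive rational numbers form a finite set $Q(f)$. We call them the \emph{polar exponents} of $f$.

\begin{lemma}\label{lem:exponent}
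\begin{enumerate}
\item No $Z$ maps into $I$. Hence $\dim(E\cap I)\le N-2$.
\item Let $x\in Z$ have its image outside $I$. Then near $x$ we have $K^{-1}|f|^{q(Z)}\le|z|\le K|f|^{q(Z)}$ for some $K$.
\end{enumerate}
\end{lemma}

\begin{proof}
On $T_zS_\a$ the covector $\xi$ is a multiple of $df$. So $\xi(dz)\wedge df=0$ on $\mathcal R_\a$, that is,
\begin{equation}\label{eq:forms}
\Bigl(\xi(w)\,\frac{d\zeta}\zeta+\xi(dw)\Bigr)\wedge\frac{df}f=0 .
\end{equation}

(1) At a general point of $Z$ choose coordinates with $Z=\{x_1=0\}$, $f=x_1^b$ and $\zeta=ux_1^a$, where $u$ is a unit. Then \eqref{eq:forms} becomes $\bigl(\xi(w)\,du/u+\xi(dw)\bigr)\wedge dx_1=0$. If $\xi(w)$ vanishes on $Z$, then the restriction of $\xi(dw)$ to $Z$ vanishes too. But $\xi(dw)$ is the standard contact form on $I$, which has dimension $2N-3$. So the image of $Z$ has dimension at most $N-2$. This is impossible, because $\dim Z=N-1$ and normalization is finite.

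(2) Resolve the normalization so that the divisor of $f$ has normal crossings. Note that $\zeta$ vanishes only where $f$ does. At a point $y$ over $x$ we can thus write $\zeta=u\prod x_i^{a_i}$ and $f=v\prod x_i^{b_i}$, with units $u$ and $v$.

Multiply the coefficient of $dx_i\wedge dx_j$ in \eqref{eq:forms} by $x_ix_j$ and evaluate at $y$. Since $\xi(w)\ne0$ there, we get $a_ib_j=a_jb_i$. So $(a_i)=q\,(b_i)$ for some $q=q(y)$, and $|z|/|f|^q$ is bounded above and below near $y$.

The number $q(y)$ is locally constant on the fiber over $x$. This fiber is compact, and it is connected by normality. Hence the estimate holds near $x$ with a single $q$. Looking at general points of $Z$ near $x$ gives $q=q(Z)$.
\end{proof}

\subsection{Choice of the linear forms}

For a basis $\ell_1,\dots,\ell_N$ of linear forms and for $0\le j\le N-1$, put
\[
H^j=\{\ell_1=\dots=\ell_j=0\},\qquad W_j=\PP(H^j)\times\PP\langle\ell_1,\dots,\ell_{j+1}\rangle\subset\PP\times\PD .
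\]
Call the basis \emph{general} if $W_j\cap E\cap I=\emptyset$ for all $j$. The group $GL_N$ acts transitively on $I$, and both $W_j\cap I$ and $E\cap I$ have dimension at most $N-2$. Since $2(N-2)<\dim I$, Kleiman's theorem \cite{Kl} shows that the general bases form a dense Zariski open set. Fix one.

The set $E\cap W_j$ is finite, since it is projective and misses the ample divisor $I$. Also $W_j$ is defined by $N-1$ equations, and $E_\a$ locally by one. Hence $\mathcal R_\a\cap(X\times W_j)$ is empty or of pure dimension one near $E_\a$. Let $\Gamma^j_\a$ be the projection to $X$ of this intersection cycle.

Near $0$, the space $H^j$ is transverse to the strata of the fibers $X_t$, since a failure gives a point over $W_j\cap I$. So $\bigcup_\a\Gamma_\a^j$ is the polar curve of $f|_{X\cap H^j}$ relative to $\ell_{j+1}$. For a branch $B$ of it, put
\[
q(B)=\mult_0(B)/(B\cdot V(f))_0 .
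\]
This is the inverse of the polar quotient of $B$.

\begin{lemma}\label{lem:branches}
No branch $B$ of any $\Gamma_\a^j$ lies in $V(f)$, and $Q(f)$ is the set of all the numbers $q(B)$.
\end{lemma}

\begin{proof}
A branch lifts to a curve in the normalization of $\mathcal R_\a$ lying over $W_j$. This curve meets some $Z$ at a point whose image is outside $I$. By Lemma \ref{lem:exponent}, $B\not\subset V(f)$ and $q(B)=q(Z)$.

Conversely, $(\omega+\check\omega)^{N-1}$ has positive degree on the image of any $Z$, and $W_j$ has class $\omega^j\check\omega^{N-1-j}$. So this image meets some $W_j$. At a corresponding point of $Z$, the preimage of $W_j$ in the normalization contains a curve. This curve projects to a branch $B$, and $q(B)=q(Z)$.
\end{proof}

Write $\ell=\ell_1$ and $\Gamma_\a^0=\sum_Bn_{\a,B}\,B$.

\begin{theorem}\label{thm:scales}
There are $\e>0$ and $K>1$ with the following property. Let $t\ne0$ and $0<r\le\e$, and suppose that
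\[
r\notin\bigl[K^{-1}|t|^q,\ K|t|^q\bigr]\qquad\text{for all }q\in Q(f).
\]
Then $X_t\cap\B_r$ is homeomorphic to a space obtained from $(X_t\cap\B_r\cap\{\ell=0\})\times D^2$ by attaching, for each $\a$,
\[
\delta_\a(t,r)=\sum_{B:\ |t|^{q(B)}<r}n_{\a,B}\,(B\cdot V(f))_0
\]
copies of $\mathcal M_\a$. Formula \eqref{eq:LG} holds for $Y=X_t$ with these multiplicities.
\end{theorem}

\begin{proof}
We first show that $\ell$ is admissible for $X_t$ at radius $r$, for suitable $\e$ and $K$. If not, there are points $z_n\to0$ in one stratum $S_\a$ at which (i) or (ii) fails for the fiber and the sphere through $z_n$, and such that
\begin{equation}\label{eq:escape}
\bigl|\log|z_n|-q\log|f(z_n)|\bigr|\to\infty\qquad\text{for every }q\in Q(f).
\end{equation}
We may assume that the same condition fails for all $n$. For (i), put $\xi_n=z_n^*$. For (ii), take $\xi_n$ from Lemma \ref{lem:segment}. Lift the points $(z_n,[z_n],[\xi_n])$ to the normalization of $\mathcal R_\a$. A subsequence converges to a point $x$ of some $Z$.

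By \eqref{eq:escape} and Lemma \ref{lem:exponent}, the image of $x$ lies in $I$. Thus $\vartheta(z_n,[\xi_n])\to0$. This rules out (i), for which $\vartheta=1$. For (ii), Lemma \ref{lem:segment} gives $[\xi_n]\to[\ell]$. Then the image of $x$ lies in $W_0\cap E\cap I$, which is empty. This proves admissibility.

A critical point of $\ell$ on $X_t$ with $\ell=0$ gives a point of some $\mathcal R_\a$ over $W_0\cap I$. There are none in $\B_\e$ if $\e$ is small. So the slice can be taken at the value $0$.

It remains to count. The part of $\mathcal R_\a$ not lying over $S_\a$ has dimension less than $N$. For small $\e$, none of its components lies in a fiber $f=t\ne0$. So $\mathcal R_\a\cap\{f=t\}$ is the closure of the projectivized conormal space of $S_\a\cap X_t$, with multiplicity one. Hence $\delta_\a(\ell,r)$ is the number of points of $\Gamma^0_\a\cdot V(f-t)$ in $\B_r$.

Shrink $\e$ and enlarge $K$, so that each $B\cap\B_\e$ is a topological disc on which $K^{-1}|f|^{q(B)}\le|z|\le K|f|^{q(B)}$. If $r<K^{-1}|t|^{q(B)}$, then $B$ misses $X_t\cap\B_r$. If $r>K|t|^{q(B)}$, then $|f|>|t|$ on $B\cap\s_\e$. By Rouch\'e's theorem, $f=t$ then has $(B\cdot V(f))_0$ solutions on $B\cap\B_\e$, and all of them lie in $\B_r$. Proposition \ref{prop:attach} completes the proof.
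\end{proof}

For fixed $r$ and $t\to0$ every branch contributes, and we recover the theorem for linear forms in \cite[\S4]{LNS}.

\begin{example}
Let $f=x^a+y^b+z^c$ on $\C^3$, with $2\le a<b<c$. The polar quotients of $f$ and of its general plane and line sections are $c$, $b$ and $a$. So $Q(f)=\{1/a,1/b,1/c\}$. For $|t|^{1/b}\ll r\ll|t|^{1/c}$, the space $X_t\cap\B_r$ is the product of its slice with a disc. For $|t|^{1/c}\ll r\ll1$, one must attach $(a-1)(b-1)c$ handles of index $2$ to this product.
\end{example}

\section{Applications}

\subsection{Fibers of arbitrary holomorphic maps}

Let $X$ be closed analytic in an open set $U\subset\C^N$, and let $f:X\to\C^k$ be any holomorphic map. Theorem \ref{thm:poly} applies to each fiber, in each ball transverse to its strata. For linear slices we obtain a uniform statement. We give each fiber its canonical Whitney stratification.

\begin{corollary}\label{cor:maps}
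For every compact $U_0\subset U$ there are $R,M>0$ with the following property. Take any fiber $Y$ of $f$, and any point of $U_0$ as origin. Then the inadmissible pairs $(r,[\ell])$ with $r\le R$ have measure at most $M$.

In particular, every interval $[e^{-3M}r_0,r_0]$ with $r_0\le R$ contains a radius $r$ at which the decomposition of Proposition \ref{prop:attach} holds for more than half of all linear forms.
\end{corollary}

\begin{proof}
Choose $R$ so that the $3R$-neighborhood of $U_0$ lies in a compact semianalytic subset of $U$. There the fibers of $f$ form a definable family.

The canonical stratification comes from a filtration $Y=Y_N\supset Y_{N-1}\supset\cdots$. To obtain $Y_{j-1}$, one removes from $Y_j$ the largest open subset that is a $C^1$ manifold of real dimension $2j$ and along which all the $Y_i\setminus Y_{i-1}$, $i>j$, are Whitney regular. The sets $Y_j$ are complex analytic \cite[Chapter VI]{T2}. Their description is first order, so they also form definable families.

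By (F), the finite sets counted in \eqref{eq:crofton} have bounded cardinality, independently of the fiber, the origin and the two subspaces. So $\Pol(Y,2R)$ is uniformly bounded, and Theorem \ref{thm:linear} gives $M$. If the last assertion failed, the inadmissible pairs would have measure at least $3M/2$.
\end{proof}

The same proof applies to the fibers over stratified regular values, with the stratification induced from $X$.

\begin{example}
The radius must be allowed to depend on the fiber. Consider L\^e's map $f(x,y,z)=(y,x^2-y^2z)$, which has no Milnor--L\^e fibration \cite[\S5]{LNS}. Its fiber over $(a,b)$, with $a\ne0$, is a parabola. At the vertex $(0,a,-b/a^2)$ this parabola is tangent to a sphere centered at $0$. Every radius occurs in this way for values $(a,b)$ arbitrarily close to $0$. Corollary \ref{cor:maps} nevertheless gives an attaching theorem for every fiber, at some radius in a fixed interval $[e^{-3M}\e,\e]$.
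\end{example}

\subsection{Singular strictly pseudoconvex domains}

The next corollary extends the topological part of the Giroux--Pardon theorem to singular spaces.

\begin{corollary}
Let $\Omega\Subset\C^N$ be a strictly pseudoconvex domain with smooth boundary. Let $Y$ be a Whitney stratified analytic set near $\overline\Omega$, with strata transverse to $\partial\Omega$. Then there are a domain $\Omega'$, arbitrarily $C^1$-close to $\Omega$, and a holomorphic function $g$ near $\overline\Omega{}'$, with the following property. The space $Y\cap\overline\Omega$ is homeomorphic to $(Y\cap\overline\Omega{}'\cap g^{-1}(0))\times D^2$ with finitely many Morse data $\mathcal M_\a$ attached.
\end{corollary}

\begin{proof}
By Forn\ae ss's theorem \cite{For}, a neighborhood of $\overline\Omega$ embeds as a closed submanifold of some $\C^{N'}$, in such a way that $\Omega$ is cut out transversally by a bounded convex domain with smooth boundary. So we may assume that $\Omega$ is convex and contains $0$.

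Write the gauge of $\Omega$ as $p=\sup_{i\ge1}\re\lambda_i$, with complex linear forms $\lambda_i$. The convex functions $\frac1{2k}\log\sum_{i\le k}|e^{k\lambda_i}|^2$ converge to $p$. By convexity, they converge in the $C^1$ topology near $\partial\Omega$, where $p$ is smooth. Consider the closed embedding
\[
h(z)=\bigl(\tau z,\ e^{k(\lambda_1(z)-1)},\dots,e^{k(\lambda_k(z)-1)}\bigr).
\]
For $k$ large and then $\tau>0$ small, the function $1+k^{-1}\log|h|$ is $C^1$-close to $p$ near $\partial\Omega$, and $\Omega'=\{|h|<1\}$ is $C^1$-close to $\Omega$. Interpolating between the two defining functions, the isotopy lemma gives
\[
Y\cap\overline\Omega\ \cong\ Y\cap\overline\Omega{}'\ \cong\ h(Y)\cap\B_1 .
\]
Now apply Theorem \ref{thm:poly} to $h(Y)$, and subtract a small regular value from the function it provides.
\end{proof}

\begin{remark}
We have not determined the least degree that works in Theorem \ref{thm:poly}, or the best constant in Theorem \ref{thm:linear}. Theorem \ref{thm:scales} confines the changes in the topology of $X_t\cap\B_r$ to the polar exponents. We do not claim that a change occurs at each of them.
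\end{remark}

\end{document}
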